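# Second moments of the privacy test limit key distillation and private communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a semidefinite program, of size polynomial in the local dimensions, that bounds from above the one-shot, one-way distillable key of a state and the one-shot forward-assisted private capacity of a channel. The bound is finite for every resource and every error below one. It never exceeds the unextendible-entanglement bound of Singh and Wilde, the $m$-extendibility bound of Singh, Horodecki, Philip, and Wilde for any $m$, or the hypothesis-testing relative entropy of entanglement. On an explicit family it is exact up to an additive constant, while each of those bounds is either infinite or too large by an arbitrarily large factor. For many copies of a resource, the program yields two single-letter strong converse bounds that need no assumption on the decay of the error. Its rate is exact for all degradable and antidegradable states and channels.

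## 1 Introduction

### 1.1 Motivation

How much secret key can two parties extract from a noisy state or channel if only the sender may communicate in public? An upper bound has to cover all protocols, including those that keep auxiliary systems of unbounded size, and it is most useful when it can be evaluated. For entanglement distillation, the semidefinite program (SDP) of Rains [Rai01] meets both requirements. It does not apply to secret key, because states with positive partial transpose (PPT) can contain key [HHHO05]. We construct a program that plays this role for one-way key distillation.

### 1.2 Key distillation from states

Three general one-shot bounds precede ours.

Wilde, Tomamichel, and Berta [WTB17] bounded the key by the hypothesis-testing relative entropy of entanglement. This involves an optimization over separable states, for which even membership is NP-hard [Gur03].

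Singh and Wilde [SW24] obtained an efficiently computable bound from the unextendible entanglement of [WWW24]. It is finite only when a certain type-II error probability exceeds the error tolerance $\varepsilon$, a condition that fails for highly entangled states. Its asymptotic form requires the error to decay as $2^{-an}$ with $a>2\log d$, where $d$ is the smaller local dimension. They asked whether combining extendibility with the PPT criterion could give stronger bounds and remove this requirement.

Singh, Horodecki, Philip, and Wilde [SHPW25] then extended the $m$-extendibility bounds of [KDWW21] to secret key. The program at level $m$ involves $m$ copies of Bob's system. Even for a maximally entangled state of Schmidt rank $k$, it gives a finite bound only if $m>\varepsilon k$.

Our program uses two copies of Bob's system and is at least as tight as all of these bounds at once. It also answers both parts of the question of [SW24] affirmatively.

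### 1.3 Private communication over channels

The three bounds have channel versions, with the same limitations. For the asymptotic private capacity, computable bounds come from degradable extensions [SS08, KFG22] and approximate degradability [SSWR17]. Exponential strong converses were recently proved for degradable channels [KBK+26, Wil26], and for general channels at the regularized capacity [BT26, CHT26].

We show that our program can absorb the optimization over channel inputs. For degradable channels we do not improve on the known strong converses. What is new in that case is that one SDP, which is given only the Choi operator, certifies the exact rate.

### 1.4 Methods

Two copies of a privacy test that share Alice's system have overlap $1/k$, where $k$ is the key size. This fact underlies [SHPW25] and is stated explicitly in [Wil26], together with a version for receivers that share a subsystem. We make the product of the two tests a variable of the optimization and observe that a rearrangement of it is a Gram matrix. The result is a moment relaxation in the spirit of [NPA08], whose size depends neither on the key length nor on the shield systems.

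We analyze the program in two ways. The first uses the PPT symmetric extensions of [DPS04]. The second uses a contraction on Bob and Eve that fixes the purification. This generalizes the exchange symmetry of Morgan and Winter [MW14] and the shared-subsystem estimate of [Wil26]. A different certificate that combines a matching condition with partial transposition appears in [BHP+26], following work of Faisal. To reach all errors below one, we adapt the polynomial averaging of [KBK+26]. The passage to channels follows ideas of [LM15, TWW17].

### 1.5 Summary of results and organization

| Setting | Result | States | Channels |
|---|---|---|---|
| One-shot | SDP bound that dominates the three earlier bounds | Theorem 1 | Theorem 4 |
| One-shot | Unbounded separation from those bounds | Theorem 2 | Remark 1 |
| $n$-shot | Single-letter SDP bound | Corollary 1 | Corollary 4 |
| Asymptotic | Single-letter strong converse bounds | Theorem 3 | Theorem 5 |
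| Asymptotic | Exact rate for (anti)degradable resources | Corollary 2 | Theorem 5 |

- Sections 2 and 3 fix notation and state the earlier bounds.
- Section 4 introduces the program.
- Section 5 treats states, and Section 6 treats channels.
- The appendices contain the longer proofs.

## 2 Notation and preliminaries

### 2.1 Operators

All systems are finite dimensional, and logarithms have base two. We write $\|\cdot\|$ for the operator or vector norm, $H$ for the von Neumann entropy, and $D$ for the relative entropy. Identity factors are usually suppressed.

For a bipartite operator $X$, let $X^\Gamma$ be its partial transpose. The trace norm $\|X^\Gamma\|_1$ does not depend on the side or the basis of the transposition, and it is multiplicative under tensor products. For a product operator $L$,

$$\|(L^\dagger XL)^\Gamma\|_1\le\|L\|^2\,\|X^\Gamma\|_1. \tag{1}$$

Let $B_1,B_2,\dots$ be copies of $B$, and let $W$ swap $B_1$ and $B_2$. Given an operator $X=\sum_{b,c}X_{bc}\otimes|b\rangle\langle c|$ from $AB$ to $RB$, we write $X_i$ for its action on $AB_i$. Expanding gives

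$$X_1^\dagger X_2W=\sum_{b,c,b',c'}X_{bc}^\dagger X_{b'c'}\otimes|c\rangle\langle c'|_{B_1}\otimes|b'\rangle\langle b|_{B_2}. \tag{2}$$

The partial transpose of (2) on $B_2$ is a Gram matrix, and hence is positive semidefinite.

### 2.2 States and channels

We use four sets of states on $AB$.

- $\mathrm{SEP}$ is the set of separable states.
- $\mathrm{Ext}_m$ consists of the $AB_1$ marginals of states on $AB_1\cdots B_m$ that are invariant under permutations of the $B_i$.
- $\mathcal F(\rho)$ consists of the $AB_2$ marginals of states on $AB_1B_2$ whose $AB_1$ marginal is $\rho$.
- $\mathcal P$ consists of the $AB_1$ marginals of states $\omega_{AB_1B_2}$ that satisfy $W\omega=\omega$ and have positive partial transpose on $B_2$.

The set $\mathcal P$ is the second level of the hierarchy in [DPS04], with only one transposition constraint kept. It is described by semidefinite constraints, contains $\mathrm{SEP}$, and is closed under tensor products.

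A state with purification $\psi_{ABE}$ is *degradable* if some channel on $B$ maps $\psi_{AB}$ to $\psi_{AE}$. A channel is degradable if its Choi state is degradable, and it is *antidegradable* if its Choi state lies in $\mathrm{Ext}_2$.

After refining Alice's instrument, every channel implemented by local operations and one-way classical communication (one-way LOCC) has the form

$$\mathcal L=\sum_x Z_x(\cdot)Z_x^\dagger\otimes\mathcal D^x, \tag{3}$$

where $\sum_xZ_x^\dagger Z_x=I_A$ and each $\mathcal D^x$ is a channel on Bob's side.

## 3 One-way key distillation

### 3.1 Private states and privacy tests

Let $K_A,K_B$ be key registers of dimension $k$, and let $U^1,\dots,U^k$ be unitaries on a bipartite shield system. Define the isometry

$$G=\frac1{\sqrt k}\sum_{i=1}^k|ii\rangle_{K_AK_B}\otimes U^i. \tag{4}$$

A *private state* has the form $\gamma=G\tau G^\dagger$, where $\tau$ is a state of the shield [HHHO05]. Its *privacy test* is the projector $\Pi=GG^\dagger$. With $F(\omega,\gamma)=\|\sqrt\omega\sqrt\gamma\|_1^2$, every state $\omega$ satisfies [WTB17, Lemma 9]

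$$\operatorname{Tr}[\Pi\omega]\ge F(\omega,\gamma). \tag{5}$$

### 3.2 One-shot distillable key and earlier bounds

Fix $\varepsilon\in(0,1)$. The *one-shot, one-way distillable key* $K_D^{\varepsilon,\to}(\rho)$ is the supremum of $\log k$ such that $F(\mathcal L(\rho),\gamma)\ge1-\varepsilon$ for some one-way LOCC channel $\mathcal L$ and some private state $\gamma$ of key size $k$. The asymptotic key rate is

$$K_D^\to(\rho)=\inf_{\varepsilon}\liminf_{n\to\infty}\tfrac1nK_D^{\varepsilon,\to}(\rho^{\otimes n}).$$

For a compact set of states $\mathcal C$, put

$$\beta(\mathcal C)=\max_{\sigma\in\mathcal C}\ \min\{\operatorname{Tr}[\Lambda\sigma]:0\le\Lambda\le I,\ \operatorname{Tr}[\Lambda\rho]\ge1-\varepsilon\}.$$

Let $J=\beta(\mathcal F(\rho))$. The upper bounds on $K_D^{\varepsilon,\to}(\rho)$ in [SW24], [SHPW25], and [WTB17] are, respectively,

$$\Upsilon_{\mathcal F}=-\log\Big(\sqrt{J(1-\varepsilon)}-\sqrt{\varepsilon(1-J)}\Big), \tag{6}$$

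$$\Upsilon_m=\log\frac{m-1}{m\,\beta(\mathrm{Ext}_m)-1}\quad(m\ge2), \tag{7}$$

$$\Upsilon_{\rm sep}=-\log\beta(\mathrm{SEP}). \tag{8}$$

We set $\Upsilon_{\mathcal F}=+\infty$ if $J\le\varepsilon$, and $\Upsilon_m=+\infty$ if $\beta(\mathrm{Ext}_m)\le1/m$. Formula (6) agrees with the expression in [SW24, Theorem 2], since both equal $-\log\sin(a-b)$ when $J=\sin^2a$ and $\varepsilon=\sin^2b$.

## 4 Admissible tests

### 4.1 Definition and semidefinite program

**Definition 1.** A Hermitian operator $\Lambda_{AB}$ is *$k$-admissible* if there exist a system $R$, an isometry $V:A\to R$, and an operator $Y:AB\to RB$ such that $\Lambda=V^\dagger Y$ and the operators $N=Y^\dagger Y$ and $T=Y_1^\dagger Y_2$ satisfy

$$N\le\Lambda,\qquad\begin{pmatrix}\Lambda_1&kT\\kT^\dagger&\Lambda_2\end{pmatrix}\ge0. \tag{9}$$

We define

$$f_k(\rho)=\max\{\operatorname{Tr}[\Lambda\rho]:\Lambda\text{ is }k\text{-admissible}\},$$

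$$S^\varepsilon(\rho)=\sup\{\log k:k\in\mathbb N,\ f_k(\rho)\ge1-\varepsilon\}.$$

Since $\Lambda^2=Y^\dagger VV^\dagger Y\le N\le\Lambda$, an admissible operator satisfies $0\le\Lambda\le I$. The block condition then gives $\|T\|\le1/k$. It becomes more restrictive as $k$ grows, so $f_k$ is nonincreasing in $k$. The choice $Y=V$ shows that $f_1=1$.

**Proposition 1.** The quantity $f_k(\rho)$ is the value of the following SDP. The variable is a block matrix $M\ge0$ whose blocks are operators on $A$, indexed by $0$ and by the pairs $bc$ of basis labels of $B$. Put

$$\Lambda=\sum_{b,c}M_{0,bc}\otimes|b\rangle\langle c|,\qquad N=\sum_{b,c,c'}M_{bc,bc'}\otimes|c\rangle\langle c'|,$$

$$T=\sum_{b,c,b',c'}M_{bc,b'c'}\otimes|c\rangle\langle b|\otimes|b'\rangle\langle c'|.$$

Maximize $\operatorname{Tr}[\Lambda\rho]$ subject to $M_{0,0}=I_A$, $\Lambda=\Lambda^\dagger$, and (9).

**Proof.** A block matrix is positive semidefinite exactly when $M_{\mu,\nu}=Y_\mu^\dagger Y_\nu$ for some operators $Y_\mu:A\to R$. With $V=Y_0$ and $Y=\sum_{b,c}Y_{bc}\otimes|b\rangle\langle c|$, the three displayed operators are $V^\dagger Y$, $Y^\dagger Y$, and $Y_1^\dagger Y_2$. ∎

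The largest matrix in this program has order $2|A||B|^2$, whatever the value of $k$. The feasible set is compact, because $\operatorname{Tr}M=|A|+\operatorname{Tr}N\le|A|(1+|B|)$.

### 4.2 Privacy tests and one-way LOCC

**Lemma 1.** Every privacy test of key size $k$ is $k$-admissible.

**Proof.** Take $V=I$ and $Y=\Pi$, so that $N=\Pi$ and $T=\Pi_1\Pi_2$. By (4),

$$k\,G_1^\dagger G_2=\sum_i|i\rangle_{K_{B_2}}\langle i|_{K_{B_1}}\otimes(U^i_1)^\dagger U^i_2,$$

which is unitary. This is the overlap identity mentioned in Section 1.4. Hence

$$\begin{pmatrix}I&kG_1^\dagger G_2\\kG_2^\dagger G_1&I\end{pmatrix}\ge0.$$

Conjugating by $G_1\oplus G_2$ gives the block condition in (9). ∎

**Lemma 2.** If $\Lambda$ is $k$-admissible and $\mathcal L$ is a one-way LOCC channel, then $\mathcal L^\dagger(\Lambda)$ is $k$-admissible. Thus $f_k$ and $S^\varepsilon$ cannot increase under one-way LOCC.

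**Proof.** Write $\mathcal L$ as in (3), and put

$$Y^x=\sum_{b,c}Y_{bc}\otimes\mathcal D^{x\dagger}(|b\rangle\langle c|),\qquad\widetilde V=\sum_x|x\rangle\otimes VZ_x,\qquad\widetilde Y=\sum_x|x\rangle\otimes Y^xZ_x.$$

Then $\widetilde V$ is an isometry, and $\widetilde V^\dagger\widetilde Y=\mathcal L^\dagger(\Lambda)$.

If $Q_x$ is a Stinespring isometry of $\mathcal D^x$, then $Y^x=Q_x^\dagger YQ_x$, so $Y^{x\dagger}Y^x\le Q_x^\dagger NQ_x$. Summing over $x$ gives $\widetilde Y^\dagger\widetilde Y\le\mathcal L^\dagger(N)\le\mathcal L^\dagger(\Lambda)$.

Finally, consider the completely positive map

$$\sum_xZ_x^\dagger(\cdot)Z_x\otimes\mathcal D^{x\dagger}\otimes\mathcal D^{x\dagger}.$$

It sends $T$ to $\widetilde Y_1^\dagger\widetilde Y_2$. Since each $\mathcal D^{x\dagger}$ is unital, it sends $\Lambda_i$ to $\mathcal L^\dagger(\Lambda)_i$. Applying it to each block in (9) preserves positivity. ∎

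## 5 Limits on key distillation from bipartite states

Two consequences of Definition 1 are used throughout. Let $\psi$ be a unit vector on $AB$ and any further systems, and let $p=\langle\psi|\Lambda|\psi\rangle$. Then $\langle V\psi|Y\psi\rangle=p$ and $\|Y\psi\|^2\le p$. Therefore

$$Y\psi=p\,V\psi+y^\perp,\qquad y^\perp\perp V\psi,\qquad\|y^\perp\|^2\le p(1-p). \tag{10}$$

If $\psi$ includes several copies of $B$ and $p_i=\langle\psi|\Lambda_i|\psi\rangle$, then the block condition gives

$$|\langle Y_i\psi|Y_j\psi\rangle|\le\frac{\sqrt{p_ip_j}}k\qquad(i\ne j). \tag{11}$$

### 5.1 Upper bound on the one-shot distillable key

**Proposition 2.** Let $\Lambda$ be $k$-admissible.

(a) If $\sigma\in\mathcal F(\rho)$, $p=\operatorname{Tr}[\Lambda\rho]$, and $q=\operatorname{Tr}[\Lambda\sigma]$, then $\sqrt{pq}-\sqrt{(1-p)(1-q)}\le1/k$.

(b) If $\sigma\in\mathrm{Ext}_m$, then $\operatorname{Tr}[\Lambda\sigma]\le\frac1m+\frac{m-1}{mk}$.

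(c) If $\sigma\in\mathcal P$, then $\operatorname{Tr}[\Lambda\sigma]\le1/k$.

**Proof.** In each case, let $\psi$ purify the extension that witnesses membership.

(a) By (10) and (11),

$$\frac{\sqrt{pq}}k\ge|\langle Y_1\psi|Y_2\psi\rangle|\ge pq-\sqrt{p(1-p)q(1-q)}.$$

Divide by $\sqrt{pq}$. The claim is trivial if $pq=0$.

(b) Let $p=\operatorname{Tr}[\Lambda\sigma]$. Then

$$m^2p^2=\Big|\Big\langle V\psi\Big|\sum_iY_i\psi\Big\rangle\Big|^2\le\Big\|\sum_iY_i\psi\Big\|^2\le mp+\frac{m(m-1)p}k.$$

(c) Let $\omega$ be the extension, let $p=\operatorname{Tr}[\Lambda\sigma]$, and put $X=Y-pV$. Both $\omega$ and $X_1^\dagger X_2W$ have positive partial transpose on $B_2$, the latter by (2). Since $W\omega=\omega$,

$$0\le\operatorname{Tr}[X_1^\dagger X_2W\omega]=\operatorname{Tr}[(T-p\Lambda_1-p\Lambda_2+p^2I)\,\omega]=\operatorname{Tr}[T\omega]-p^2.$$

By (11), $|\operatorname{Tr}[T\omega]|\le p/k$. Hence $p\le1/k$. ∎

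Combined with Lemmas 1 and 2, part (c) shows that a state in $\mathcal P$, even after one-way LOCC, obeys the same limit $1/k$ on passing a privacy test as a separable state. Neither the PPT condition nor two-extendibility alone has this property.

**Theorem 1 (Second-moment bound on one-shot distillable key).** For every state $\rho_{AB}$ and every $\varepsilon\in(0,1)$,

$$K_D^{\varepsilon,\to}(\rho)\le S^\varepsilon(\rho)\le\min\Big\{\Upsilon_{\mathcal F},\ \inf_{m\ge2}\Upsilon_m,\ -\log\beta(\mathcal P)\Big\}. \tag{12}$$

Moreover, with $d=\min\{|A|,|B|\}$,

$$-\log\beta(\mathcal P)\le\Upsilon_{\rm sep}\le\log\frac d{1-\varepsilon}. \tag{13}$$

**Proof.** Suppose that $\mathcal L$ distills a key of size $k$ with error at most $\varepsilon$. By (5), $\operatorname{Tr}[\mathcal L^\dagger(\Pi)\rho]\ge1-\varepsilon$. The operator $\mathcal L^\dagger(\Pi)$ is $k$-admissible by Lemmas 1 and 2. This proves the first inequality.

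Now let $\Lambda$ be any $k$-admissible operator with $\operatorname{Tr}[\Lambda\rho]\ge1-\varepsilon$. Each set $\mathcal C$ contains a state $\sigma$ with $\operatorname{Tr}[\Lambda\sigma]\ge\beta(\mathcal C)$. Insert this into the three parts of Proposition 2 and solve for $k$. In part (a), use that the left side is increasing in both $p$ and $q$. This proves the second inequality.

For (13), note that $\mathrm{SEP}\subseteq\mathcal P$, and that every state satisfies $\rho\le d\sigma$ for some separable state $\sigma$ [VT99]. ∎

By (13), a binary search over $k$ finds $S^\varepsilon(\rho)$ with $O(1+\log\frac d{1-\varepsilon})$ evaluations of the SDP.

### 5.2 A partial-transposition bound and an unbounded separation

The next estimate has no counterpart among (6)–(8).

**Proposition 3.** Let $\psi_{ABE}$ purify $\rho$. Let $C$ be a Hermitian operator on $BE$ with $-cI\le C\le I$ and $\|C\psi-\psi\|\le\eta$, where $c\in[0,1]$. Then $p=f_k(\rho)$ satisfies

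$$p^2-c\,p(1-p)-2\eta\le\frac1k\Big\|\big(\psi_E^{1/2}C\psi_E^{1/2}\big)^\Gamma\Big\|_1. \tag{14}$$

**Proof.** Take an optimal pair $(V,Y)$. We bound $\langle Y\psi|C|Y\psi\rangle$ from both sides.

Since $V$ acts only on $A$, we have $\|CV\psi-V\psi\|\le\eta$. By (10) and $\|y^\perp\|\le1/2$,

$$\langle Y\psi|C|Y\psi\rangle\ge p^2(1-\eta)-p\eta-c\,p(1-p).$$

This is at least the left side of (14).

For the other side, take a Schmidt decomposition $\psi=\sum_e\sqrt{\lambda_e}\,|\phi_e\rangle_{AB}|e\rangle_E$, and write $C_{ee'}=\langle e|C|e'\rangle$. Equation (2) shows that

$$Y^\dagger ZY=\operatorname{Tr}_{B_2}[TWZ_{B_2}]$$

for every operator $Z$ on $B$. Therefore $\langle Y\psi|C|Y\psi\rangle=\operatorname{Tr}[TW\Omega]$, where

$$\Omega=\sum_{e,e'}\sqrt{\lambda_e\lambda_{e'}}\,|\phi_{e'}\rangle\langle\phi_e|_{AB_1}\otimes(C_{ee'})_{B_2}.$$

The isometry $|e\rangle\mapsto|\phi_e\rangle$ carries the partial transpose of $\psi_E^{1/2}C\psi_E^{1/2}$ on $E$ to $\Omega$. The two operators thus have the same trace norm. The bound $\|TW\|\le1/k$ completes the proof. ∎

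**Corollary 1.** Define the single-letter SDP

$$\nu(\rho)=\min\Big\{\big\|(\psi_E^{1/2}C\psi_E^{1/2})^\Gamma\big\|_1:-I\le C_{BE}\le I,\ C\psi=\psi\Big\}.$$

For all $n$ and all $\varepsilon<1/2$,

$$S^\varepsilon(\rho^{\otimes n})\le n\log\nu(\rho)-\log[(1-\varepsilon)(1-2\varepsilon)].$$

**Proof.** Apply Proposition 3 to $C^{\otimes n}$ with $c=1$ and $\eta=0$. The left side of (14) is $p(2p-1)$, which is at least $(1-\varepsilon)(1-2\varepsilon)$ when $p\ge1-\varepsilon$. ∎

The improvement in Theorem 1 can be arbitrarily large. In the following example, Alice holds $2r+1$ qudits, and Bob receives the maximally entangled partners of a random $r+1$ of them.

**Theorem 2.** Fix $\varepsilon\in(0,1/2)$ and an integer $r\ge1$, and put $N_r=(2r+1)\binom{2r}r$. For every prime $d\ge N_r/\varepsilon$, there is a state $\rho$ such that

$$\log d\le K_D^{\varepsilon,\to}(\rho)\le S^\varepsilon(\rho)\le\log d-\log[(1-\varepsilon)(1-2\varepsilon)],$$

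whereas

$$\Upsilon_{\mathcal F}=+\infty,\qquad\inf_{m\ge2}\Upsilon_m\ge(r+1)\log d-\log N_r,\qquad\Upsilon_{\rm sep}\ge(r+1)\log d.$$

**Proof.** See Appendix A. ∎

### 5.3 Key distillation in the asymptotic setting

We define two single-letter quantities. The first is

$$E_{\mathcal P}(\rho)=\min_{\sigma\in\mathcal P}D(\rho\|\sigma).$$

It is at most the relative entropy of entanglement. Since it minimizes a relative entropy under semidefinite constraints, it can be evaluated by the methods of [FF18].

For the second, call a positive definite product operator $w=w_B\otimes w_E$ a *weight*, and put

$$u(\psi,C,w)=-\operatorname{Tr}[\psi_{BE}\log w]-H(\psi_E)+\log\big\|(w^{1/2}Cw^{1/2})^\Gamma\big\|_1. \tag{15}$$

Let $E_\Gamma(\rho)$ be the infimum of $u(\psi,C,w)$ over purifications $\psi$ of $\rho$, weights $w$, and Hermitian contractions $C_{BE}$ with $C\psi=\psi$. For fixed $\psi$ and $w$, the optimization over $C$ is an SDP.

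**Lemma 3.** Fix $\delta>0$ and the dimensions of the systems.

(a) Fix $\sigma\in\mathcal P$ with $\sigma>0$. There is a sequence $\theta_n$ such that $f_k(\rho^{\otimes n})\le\theta_n$ for all states $\rho$ and all $k\ge2^{n(D(\rho\|\sigma)+\delta)}$.

(b) Fix a weight $w$ and a Hermitian contraction $C$. There is a sequence $\theta_n$ such that $f_k(\psi_{AB}^{\otimes n})\le\theta_n$ for all unit vectors $\psi$ with $C\psi=\psi$ and all $k\ge2^{n(u(\psi,C,w)+\delta)}$.

In both cases, $\theta_n$ tends to zero faster than every power of $1/n$.

**Proof.** See Appendix B. ∎

**Theorem 3.** For every state $\rho$ and every $\varepsilon\in(0,1)$,

$$\limsup_{n\to\infty}\tfrac1nK_D^{\varepsilon,\to}(\rho^{\otimes n})\le\limsup_{n\to\infty}\tfrac1nS^\varepsilon(\rho^{\otimes n})\le\min\{E_{\mathcal P}(\rho),E_\Gamma(\rho)\}.$$

**Proof.** Mixing with the maximally mixed state shows that $E_{\mathcal P}(\rho)$ is also the infimum over positive definite $\sigma\in\mathcal P$. Lemma 3 then gives $f_k(\rho^{\otimes n})\to0$ at every rate above either quantity. The first inequality is Theorem 1. ∎

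To evaluate this bound for degradable states, we use a symmetric purification, as in [MW14].

**Lemma 4.** Let $\psi_{ABE}$ be pure with $\psi_{AB}\in\mathrm{Ext}_2$. There is a Hermitian contraction $C_{BE}$ with $C\psi=\psi$ such that

$$\big\|(\tau^{1/2}C\tau^{1/2})^\Gamma\big\|_1\le1\quad\text{for every state }\tau_E.$$

**Proof.** Identify $B$ with $B_1$. Let $\varphi_{AB_1B_2\hat E}$ be the canonical purification of a swap-invariant extension, so that $\hat E$ is a copy of $AB_1B_2$. Let $\hat W$ be the corresponding swap inside $\hat E$. Then $(W\otimes\hat W)\varphi=\varphi$.

Both $\psi$ and $\varphi$ purify $\psi_{AB}$, so there is a partial isometry $Q:E\to B_2\hat E$ with $Q\psi=\varphi$ and $Q^\dagger\varphi=\psi$. The Hermitian contraction $C=Q^\dagger(W\otimes\hat W)Q$ fixes $\psi$.

The partial transpose of $W$ on $B_1$ is $|\iota\rangle\langle\iota|$, where $|\iota\rangle=\sum_b|bb\rangle$. Thus

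$$(\tau^{1/2}C\tau^{1/2})^\Gamma=X^\dagger\hat WX,\qquad X=\langle\iota|Q\tau^{1/2}.$$

Its trace norm is at most $\operatorname{Tr}[X^\dagger X]=\operatorname{Tr}[\tau Q^\dagger Q]\le1$. ∎

**Corollary 2.** If $\rho$ is two-extendible or degradable, then for every $\varepsilon\in(0,1)$,

$$\lim_{n\to\infty}\tfrac1nS^\varepsilon(\rho^{\otimes n})=K_D^\to(\rho).$$

**Proof.** If $\rho$ is two-extendible, Lemma 4 with $w=I_B\otimes\tau$ gives $E_\Gamma(\rho)\le D(\psi_E\|\tau)$ for every positive definite state $\tau$. Letting $\tau\to\psi_E$ gives $E_\Gamma(\rho)\le0$.

If $\rho$ is degradable, then $\psi_{AE}$ is two-extendible: apply the degrading channel to the $B$ system of $\psi$ and symmetrize. Use Lemma 4 with $B$ and $E$ exchanged, take $w=\tau_B\otimes I_E$, and let $\tau_B\to\psi_B$. This gives $E_\Gamma(\rho)\le H(\psi_B)-H(\psi_E)$. That rate is achievable by the hashing inequality [DW05].

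In both cases, Theorem 3 completes the proof. ∎

By Lemma 2, the rate of $S^\varepsilon$ for an arbitrary state is therefore no larger than any bound obtained from a degradable extension of that state.

### 5.4 Isotropic states

The quantity $E_\Gamma$ also gives explicit bounds for states that are not degradable.

**Corollary 3.** Let $\rho_q$ be the two-qubit isotropic state of fidelity $1-q$, with $0<q\le1/4$. Let $x\in(0,1/2]$ solve $q=3x/(1+8x+4x^2)$. Then

$$K_D^\to(\rho_q)\le g(q):=1+(1-q)\log\frac{1+x}{1+4x}+q\log x. \tag{16}$$

The function $g$ lies strictly below $1-4q$ on $(0,1/4)$, and it reaches zero at $q=1/4$ with zero slope.

**Proof.** See Appendix C. ∎

For example, $x=1/8$ gives $q=2/11$ and $g(q)=(9\log3-13)/11<0.115$, while the no-cloning bound $1-4q$ equals $3/11$. We have not compared (16) with the numerically optimized bounds of [KFG22]. The recent improved bounds in [QLN26] are stated for the quantum capacity, which can be smaller than the private capacity.

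## 6 Forward-assisted private communication over channels

### 6.1 One-shot upper bound

Let $\mathcal N_{A'\to B}$ have unnormalized Choi operator $J^{\mathcal N}_{AB}$, where $A\cong A'$. In a forward-assisted protocol, Alice can keep a purification of the channel input and postpone all her other operations until after the transmission. The one-shot key of the channel is therefore

$$P^{\varepsilon,\to}(\mathcal N)=\sup_\phi K_D^{\varepsilon,\to}(\mathcal N(\phi)),$$

where $\phi_{AA'}$ ranges over pure states. As in [SW24], we identify this with the one-shot forward-assisted private capacity. A private code applied to a uniform message generates a key, so upper bounds on this quantity also cover message transmission.

Define $f_k(\mathcal N)$ and $S^\varepsilon(\mathcal N)$ as the suprema over $\phi$ of $f_k(\mathcal N(\phi))$ and $S^\varepsilon(\mathcal N(\phi))$.

**Theorem 4 (Second-moment bound on one-shot private capacity).** The quantity $f_k(\mathcal N)$ is the value of the SDP in Proposition 1, with objective $\operatorname{Tr}[\Lambda J^{\mathcal N}]$ and with $M_{0,0}=I_A$ replaced by $\operatorname{Tr}M_{0,0}=1$. Furthermore,

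$$P^{\varepsilon,\to}(\mathcal N)\le S^\varepsilon(\mathcal N)\le\sup_\phi\ \min\Big\{\Upsilon_{\mathcal F},\ \inf_{m\ge2}\Upsilon_m,\ \Upsilon_{\rm sep}\Big\}, \tag{17}$$

where the three bounds are evaluated at $\mathcal N(\phi)$.

**Proof.** Inequality (17) follows from Theorem 1.

Up to a unitary on $A$, every pure input has the form $\phi^\xi=\xi_A^{1/2}\sum_i|ii\rangle$ for a state $\xi$. Its output is $\xi^{1/2}J^{\mathcal N}\xi^{1/2}$. If $(V,Y)$ is feasible for this output, then $(V\xi^{1/2},Y\xi^{1/2})$ gives a feasible point of the channel program, with $M_{0,0}=\xi$ and the same value.

Conversely, factor a feasible point of the channel program as in Proposition 1, so that $V^\dagger V=\xi$ is a state. Since $Y^\dagger Y\le\Lambda=Y^\dagger V$, the operator $Y$ vanishes on $\ker\xi\otimes B$. Multiply $V$ and $Y$ on the right by the inverse of $\xi^{1/2}$ on its support. Complete $V\xi^{-1/2}$ to an isometry by mapping $\ker\xi$ into a new orthogonal summand of $R$. The resulting pair satisfies (9) and has the same value on $\mathcal N(\phi^\xi)$. ∎

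The channel bounds of [SW24, SHPW25, WTB17] either maximize the corresponding state bound over inputs, or fix a comparison channel before the input is chosen, which can only increase the bound. Each of them is thus at least the right side of (17).

**Remark 1.** If teleportation through the Choi state simulates $\mathcal N$, then by Lemma 2, $S^\varepsilon(\mathcal N)$ equals the value of $S^\varepsilon$ on the Choi state. This holds for the channel whose Choi state is built in Appendix A, and for tensor powers of the depolarizing channel. Theorem 2 and Corollary 3 therefore carry over to these channels.

### 6.2 Many uses of a channel

**Corollary 4.** Define the single-letter SDP

$$\mu(\mathcal N)=\min\{\|\operatorname{Tr}_BX\|:X\ge J^{\mathcal N},\ X\in\operatorname{cone}(\mathcal P)\}.$$

For all $n$ and all $\varepsilon\in(0,1)$,

$$S^\varepsilon(\mathcal N^{\otimes n})\le n\log\mu(\mathcal N)-\log(1-\varepsilon).$$

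**Proof.** Let $X$ be optimal. The cone over $\mathcal P$ is closed under tensor products and under conjugation by operators on Alice's system. The output for the input $\phi^\xi$ is therefore dominated by $\xi^{1/2}X^{\otimes n}\xi^{1/2}$, which lies in this cone and has trace at most $\mu(\mathcal N)^n$. Proposition 2(c) gives $f_k(\mathcal N^{\otimes n})\le\mu(\mathcal N)^n/k$. ∎

Fix a Stinespring isometry $U^{\mathcal N}:A'\to BE$. Let $E_\Gamma(\phi,\mathcal N)$ be the infimum of $u(U^{\mathcal N}\phi,C,w)$ over weights $w$ and Hermitian contractions $C$ with $CU^{\mathcal N}=U^{\mathcal N}$.

**Theorem 5.** For every channel $\mathcal N$ and every $\varepsilon\in(0,1)$,

$$\limsup_{n\to\infty}\tfrac1nS^\varepsilon(\mathcal N^{\otimes n})\le\sup_\phi\ \min\{E_{\mathcal P}(\mathcal N(\phi)),\ E_\Gamma(\phi,\mathcal N)\}. \tag{18}$$

If $\mathcal N$ is degradable or antidegradable, then $\frac1nS^\varepsilon(\mathcal N^{\otimes n})$ converges to its private capacity.

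**Proof.** Let $R^*$ denote the right side of (18), and fix $\delta>0$. For each $\phi$ there is a certificate, either a positive definite $\sigma\in\mathcal P$ or a pair $(C,w)$, whose value is below $R^*+\delta$. The value of a fixed certificate is continuous in $\phi$. By compactness, finitely many certificates suffice for all inputs. Lemma 3 then gives

$$\sup_\phi f_k(\mathcal N(\phi)^{\otimes n})\le\theta_n\qquad\text{for }k\ge2^{n(R^*+2\delta)},$$

where $\theta_n$ decays faster than every power of $1/n$.

The SDP for $\mathcal N^{\otimes n}$ is invariant under permutations of the channel uses. Averaging an optimizer makes $\xi=M_{0,0}$ permutation invariant. The optimal input $\phi^\xi$ then lies in the symmetric subspace of $(AA')^{\otimes n}$. The projector onto that subspace is its dimension times the Haar average of $\phi^{\otimes n}$, so [CKR09]

$$\phi^\xi\le(n+1)^{|A|^2}\int\phi^{\otimes n}\,d\phi.$$

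Hence $f_k(\mathcal N^{\otimes n})\le(n+1)^{|A|^2}\theta_n\to0$, which proves (18).

For the last claim, apply Lemma 4 to the purified Choi state, exchanging $B$ and $E$ in the degradable case. A contraction that fixes this vector satisfies $CU^{\mathcal N}=U^{\mathcal N}$. As in Corollary 2, $E_\Gamma(\phi,\mathcal N)$ is then at most zero for an antidegradable channel, and at most the coherent information of $\phi$ for a degradable one. The maximal coherent information is achievable [DW05]. ∎

## 7 Conclusion

We bounded one-way key distillation and forward-assisted private communication by one semidefinite program on two copies of the receiver. It dominates the bounds of [SW24, SHPW25, WTB17], can improve on all of them by an unbounded factor, and yields single-letter strong converse bounds.

The results have limits. The program covers only forward communication, whereas $\Upsilon_{\rm sep}$ also bounds two-way distillation. We do not claim that its rate is exact for general resources. In $E_\Gamma$, each weight gives an SDP, but we do not know an efficient way to find the best weight. It would be interesting to determine the regularization of $S^\varepsilon$, and to learn whether moments on three or more copies of the receiver lower it.

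## Appendix A: Proof of Theorem 2

**The state.** Alice holds qudits $A_1,\dots,A_{2r+1}$, each of dimension $d$. A *flag* is a pair $f=(a,j)$, where $a$ is an $r$-element subset of $\{1,\dots,2r+1\}$ and $j\notin a$. There are $N_r$ flags. Put $s(f)=a\cup\{j\}$, let $b$ be the complement of $s(f)$, and let $\bar f=(b,j)$.

Bob holds a flag register $X$, a register $B'$ of $r$ qudits, and one qudit $B''$. Eve holds a flag register $X'$ and a register $E'$ of $r$ qudits. Define

$$\psi=\frac1{\sqrt{N_r}}\sum_f|f\rangle_X|\bar f\rangle_{X'}\,|\Phi\rangle_{A_aB'}\,|\Phi\rangle_{A_jB''}\,|\Phi\rangle_{A_bE'},$$

where $\Phi$ is maximally entangled and qudits are paired in increasing order. Let $\rho=\psi_{AB}$.

**Upper bound on $S^\varepsilon$.** Let $C$ swap $XB'$ with $X'E'$ and act trivially on $B''$. It exchanges the terms $f$ and $\bar f$, so $C\psi=\psi$. Its partial transpose on Bob's side is $|\iota\rangle\langle\iota|\otimes I_{B''}$, where $\iota$ is an unnormalized maximally entangled vector. Hence $\|(\psi_E^{1/2}C\psi_E^{1/2})^\Gamma\|_1=d$, and Corollary 1 gives the claimed bound.

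**Lower bound on the key.** For a prime $d\ge2r+1$, the polynomial code of [CGL99] encodes one qudit into $2r+1$ qudits so that any $r+1$ of them recover it. Alice encodes half of a maximally entangled pair and teleports the $i$th share through $A_i$. Bob obtains the shares in $s(f)$ and decodes. This yields $\log d$ perfect ebits.

**The bound $\Upsilon_{\rm sep}$.** Put $\Delta=d^{r+1}$, and let $\Theta=\sum_f|f\rangle\langle f|_X\otimes\Phi_{s(f)}$. Here $\Phi_t$ projects the qudits $A_i$ with $i\in t$, together with their partners on Bob's side, onto maximally entangled states. Since $\operatorname{Tr}[\Theta\rho]=1$, the test $(1-\varepsilon)\Theta$ gives

$$\beta(\mathcal C)\le(1-\varepsilon)\max_{\sigma\in\mathcal C}\operatorname{Tr}[\Theta\sigma]. \tag{A.1}$$

A separable state has overlap at most $1/\Delta$ with a maximally entangled state of Schmidt rank $\Delta$. Applying this for each flag gives $\Upsilon_{\rm sep}\ge\log\Delta$.

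**The bound $\Upsilon_{\mathcal F}$.** Fix the flags of the copies of Bob, and write $\Phi_t^{(i)}$ for the projector that uses copy $i$. For $i\ne l$,

$$\|\Phi_t^{(i)}\Phi_t^{(l)}\|=d^{-|t|}. \tag{A.2}$$

Any two sets $s(f)$ intersect, so $\|\Theta_1\Theta_2\|\le1/d$. Every extension of $\rho$ is supported in the range of $\Theta_1$. Hence $J\le d^{-2}\le\varepsilon$, and $\Upsilon_{\mathcal F}=+\infty$.

**The bounds $\Upsilon_m$.** For projectors $P_i$, the norm $\|\sum_iP_i\|$ is the maximum of $\|\sum_iv_i\|^2$ over vectors $v_i\in\operatorname{ran}P_i$ with $\sum_i\|v_i\|^2=1$. Together with (A.2), this shows that any sum over at most $m$ copies satisfies

$$\Big\|\sum_i\Phi_t^{(i)}\Big\|\le1+(m-1)d^{-|t|}. \tag{A.3}$$

This also holds for empty $t$.

The operator $\sum_{i=1}^m\Theta_i$ is block diagonal in the flags, so fix all $m$ flags. Let $I_f$ be the set of copies with flag $f$. Choose $v_i\in\operatorname{ran}\Theta_i$ with $\sum_i\|v_i\|^2=1$, and put $\alpha_f^2=\sum_{i\in I_f}\|v_i\|^2$.

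Consider two flags $f,f'$, possibly equal, with sets $s,s'$ and intersection $t$. Projectors on disjoint qudits commute. For distinct $i\in I_f$ and $l\in I_{f'}$, it follows that

$$|\langle v_i|v_l\rangle|=\Big|\big\langle\Phi^{(l)}_{s'\setminus t}v_i\big|\Phi_t^{(i)}\Phi_t^{(l)}\big|\Phi^{(i)}_{s\setminus t}v_l\big\rangle\Big|\le d^{-|t|}\,\big\|\Phi^{(l)}_{s'\setminus t}v_i\big\|\,\big\|\Phi^{(i)}_{s\setminus t}v_l\big\|.$$

By Cauchy–Schwarz and (A.3), the sum over these pairs is at most

$$d^{-|t|}\Big(1+\frac{(m-1)d^{|t|}}\Delta\Big)\alpha_f\alpha_{f'}\le\Big(\frac1d+\frac{m-1}\Delta\Big)\alpha_f\alpha_{f'}.$$

Summing over $f,f'$ and using $(\sum_f\alpha_f)^2\le N_r$ gives

$$\Big\|\sum_i\Theta_i\Big\|\le1+N_r\Big(\frac1d+\frac{m-1}\Delta\Big).$$

For $\sigma\in\mathrm{Ext}_m$, we have $m\operatorname{Tr}[\Theta\sigma]\le\|\sum_i\Theta_i\|$. By (A.1) and $N_r/d\le\varepsilon$,

$$m\,\beta(\mathrm{Ext}_m)-1\le\frac{N_r(m-1)}\Delta.$$

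Thus $\Upsilon_m\ge\log(\Delta/N_r)$ for every $m$. ∎

## Appendix B: Proof of Lemma 3

**Typical projectors.** Put $\delta'=\delta/4$. Given a state $\zeta$ and an operator $\tau>0$ on the same system, define two projectors:

- $P^\tau$ projects onto the eigenvalues of $\tau^{\otimes n}$ that are at least $2^{n(\operatorname{Tr}[\zeta\log\tau]-\delta')}$.
- $Q^\zeta$ projects onto the eigenvalues of $\zeta^{\otimes n}$ that are at most $2^{-n(H(\zeta)-\delta')}$.

Each rejects $\zeta^{\otimes n}$ with probability at most $e^{-2\kappa n}$, where $\kappa>0$ does not depend on $\zeta$. For $P^\tau$, this is Hoeffding's inequality. For $Q^\zeta$, use the lower-tail bound $\exp(-n\delta'^2/(2\,\mathbb E X^2))$ for the nonnegative variable $X=-\log\lambda$, with $\lambda$ drawn from the spectrum of $\zeta$. Its second moment is bounded in terms of the dimension alone.

**Part (a).** Take $\zeta=\rho$ and $P=P^\sigma Q^\rho$. Write $\rho_n,\sigma_n$ for the tensor powers. Then

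$$\|(I-P)\rho_n^{1/2}\|_2\le2e^{-\kappa n},\qquad\|\sigma_n^{-1/2}P\rho_n^{1/2}\|^2\le2^{n(D(\rho\|\sigma)+2\delta')}.$$

For a $k$-admissible $\Lambda$, Proposition 2(c) gives $\|\Lambda^{1/2}\sigma_n^{1/2}\|_2^2\le1/k$. Therefore

$$\sqrt{\operatorname{Tr}[\Lambda\rho_n]}\le\|\Lambda^{1/2}\sigma_n^{1/2}\|_2\,\|\sigma_n^{-1/2}P\rho_n^{1/2}\|+2e^{-\kappa n}\le2^{-n\delta'}+2e^{-\kappa n}.$$

**Part (b).** We first replace $C^{\otimes n}$ by an operator that is almost positive. This step is a variant of the polynomial averaging in [KBK+26].

Let $s=n^{1/4}$, $\ell=\lceil n^{3/4}\rceil$, $z=1/\cosh(s/\ell)$, and $c_n=1/\cosh s$. With $\mathrm{Ch}_\ell$ the Chebyshev polynomial of the first kind, define

$$h(x)=c_n\,\mathrm{Ch}_\ell(x/z)=\sum_{j=0}^\ell a_jx^j.$$

Then $h(1)=1$, and $|h|\le c_n$ on $[0,z]$. Also $z^\ell\ge e^{-s^2/(2\ell)}\to1$. The Chebyshev recurrence gives $\sum_j|a_j|\le3^\ell z^{-\ell}=2^{o(n)}$.

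Put $t_j=(1-z^j)/2$ and

$$C_n=\sum_{j=0}^\ell a_j\big((1-t_j)C+t_jI\big)^{\otimes n}.$$

This Hermitian operator fixes $\psi^{\otimes n}$. Its eigenvalues have the form

$$\sum_ja_j\prod_{i=1}^n\big((1-t_j)x_i+t_j\big),\qquad x_i\in[-1,1].$$

The expression is affine in each $x_i$, so its extreme values occur at vertices of the cube. At a vertex with $b$ entries equal to $-1$, it equals $(-1)^bh(z^b)$. Hence

$$-c_nI\le C_n\le I.$$

Write $w_n=w^{\otimes n}$ and $\nu=\|(w^{1/2}Cw^{1/2})^\Gamma\|_1$. We have $\nu>0$, because $C$ fixes a unit vector. Since $\|w^\Gamma\|_1=\operatorname{Tr}w$ and $\max_jt_j\to0$,

$$\big\|(w_n^{1/2}C_nw_n^{1/2})^\Gamma\big\|_1\le\sum_j|a_j|(\nu+t_j\operatorname{Tr}w)^n\le\nu^n2^{o(n)}. \tag{B.1}$$

Next we insert typical projectors. Let $P=P^{w_B}\otimes P^{w_E}Q^{\psi_E}$, built from the marginals $\psi_B$ and $\psi_E$, and put $C_n'=P^\dagger C_nP$. Each of $P$ and $P^\dagger$ moves $\psi^{\otimes n}$ by at most $3e^{-\kappa n}$. Thus

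$$-c_nI\le C_n'\le I,\qquad\|C_n'\psi^{\otimes n}-\psi^{\otimes n}\|\le6e^{-\kappa n}.$$

The operator $L=w_n^{-1/2}P(\psi_E^{\otimes n})^{1/2}$ is a product across $B^n:E^n$. It satisfies

$$\|L\|^2\le2^{n(-\operatorname{Tr}[\psi_{BE}\log w]-H(\psi_E)+3\delta')}$$

and

$$(\psi_E^{\otimes n})^{1/2}C_n'(\psi_E^{\otimes n})^{1/2}=L^\dagger w_n^{1/2}C_nw_n^{1/2}L.$$

By (1) and (B.1), the partial transpose of this operator has trace norm at most $2^{n(u(\psi,C,w)+3\delta')+o(n)}$. Proposition 3 now gives

$$f_k(\psi_{AB}^{\otimes n})^2\le c_n+12e^{-\kappa n}+2^{-n\delta'+o(n)}.$$

The right side does not depend on $\psi$, and it decays faster than every power of $1/n$. ∎

## Appendix C: Proof of Corollary 3

Let $P,Q$ range over the Pauli matrices $I,X,Y,Z$, and define $\chi_{PQ}=\pm1$ by $PQ=\chi_{PQ}QP$. Put $p=(1-q,q/3,q/3,q/3)$ and $U=\sum_PP_B\otimes|P\rangle\langle P|_E$. A purification of $\rho_q$ is

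$$\psi=U\Big(|\Phi\rangle_{AB}\otimes\sum_P\sqrt{p_P}\,|P\rangle_E\Big).$$

**A bound from a positive vector.** For a real symmetric $4\times4$ matrix $c$, let

$$C(c)=U(I\otimes c)U^\dagger=\sum_{P,Q}c_{PQ}\,PQ\otimes|P\rangle\langle Q|.$$

This operator is a contraction if $\|c\|\le1$, and it fixes $\psi$ if $c\sqrt p=\sqrt p$. Transposing $E$ replaces $c_{PQ}$ by $\chi_{PQ}c_{PQ}$.

Choose $c_{PQ}=\chi_{PQ}v_Pv_Q$ with all $v_P>0$. Then $C(c)^\Gamma=C(vv^T)\ge0$. For the weight $w=I_B\otimes\operatorname{diag}(p_P/v_P^2)$, the trace norm in (15) is a trace, equal to $2\sum_Pp_P=2$. Since $H(\psi_E)=H(p)$,

$$u(\psi,C(c),w)=1+\sum_Pp_P\log v_P^2. \tag{C.1}$$

**The choice of vector.** Take $v_I^2=a:=(1+x)/(1+4x)$ and $v_X^2=v_Y^2=v_Z^2=x$. On vectors supported on $X,Y,Z$ whose entries sum to zero, $c$ acts as the scalar $2x\le1$. On the orthogonal complement it acts as

$$\begin{pmatrix}a&\sqrt{3ax}\\\sqrt{3ax}&-x\end{pmatrix}.$$

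The eigenvalues of this matrix are $1$ and $-4ax$, and $4ax\le1$ because $x\le1/2$. The eigenvector for the eigenvalue $1$ has positive entries. The ratio of their squares is

$$\frac{3ax}{(1+x)^2}=\frac{3x}{(1+x)(1+4x)}=\frac q{1-q}.$$

Thus $\|c\|\le1$ and $c\sqrt p=\sqrt p$. Equation (C.1) and Theorem 3 give (16).

**The shape of the bound.** The parameter $q$ increases from $0$ to $1/4$ as $x$ increases from $0$ to $1/2$. Direct differentiation gives

$$(1-q)\frac{a'(x)}{a(x)}+\frac qx=0,$$

and hence $g'(q)=\log(x/a)$. The ratio $x/a$ is strictly increasing, and it equals one at $x=1/2$. So $g$ is strictly convex, with $g(0^+)=1$ and $g(1/4)=g'(1/4)=0$. It therefore lies strictly below the chord $1-4q$ on $(0,1/4)$. ∎
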